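\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\meV}{\,{\rm meV}}
\newcommand{\TR}{T_{\rm R}}
\newcommand{\cK}{{\cal K}}

\title{Lowering the reheat temperature in supersymmetric\\
$SO(10)$-inspired leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the supersymmetric type-I seesaw with Dirac masses and mixings like those
of the up quarks, thermal leptogenesis was first estimated to need a reheat
temperature $\TR\sim10^{12}$~GeV, a value later reduced to $10^{10}$~GeV.
We construct a family of solutions in closed form that works for $\TR$ down
to about $2\times10^7$~GeV. The right-handed neutrino masses are in the
ratio $1:4:16$, their initial abundance vanishes, and the left-handed mixing
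can equal the CKM matrix. The Dirac masses lie within a factor of ten of the
quark masses, and within a factor of 2.3 for $\TR=2\times10^8$~GeV. The
solutions use a known non-resonant enhancement of the $C\!P$ asymmetry, which
requires a radiatively stable cancellation in the seesaw formula. From an
exact sum rule we derive a sharp bound on this enhancement in terms of the
smallest Dirac mass, and we calculate the washout that accompanies it. The
light neutrinos are normally ordered, with $|m_{ee}|\lesssim2$~meV. If the
lightest right-handed neutrino is instead produced in inflaton decays, $\TR$
can be $10^3$--$10^5$~GeV.
\end{abstract}

\section{Introduction}

The right-handed (RH) neutrinos of $SO(10)$ grand unification can account for
small neutrino masses through the seesaw mechanism~\cite{seesaw}, and for the
baryon asymmetry through leptogenesis~\cite{FY}. With supersymmetry (SUSY),
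the second role is problematic. A plasma hot enough to create RH neutrinos
also creates gravitinos, whose decays disturb Big Bang Nucleosynthesis (BBN)
and overproduce dark matter~\cite{KKMY}.

The difficulty is greatest when the Dirac neutrino mass matrix resembles that
of the up quarks. The lightest RH neutrino $N_1$ is then generically far below
the Davidson-Ibarra bound~\cite{DI,AFS}, and the asymmetry has to come from
the much heavier $N_2$~\cite{DR}. Blanchet, Marfatia and
Mustafayev~\cite{BMM} found that this needs $\TR\sim10^{12}$~GeV, and turned
to non-thermal production to reach $10^7$--$10^8$~GeV. Di~Bari and
Re~Fiorentin~\cite{DF} relaxed the thermal limit to $10^{10}$~GeV, and noted
that it drops further with some tuning and a thermal initial $N_2$ abundance.
They obtained $10^9$~GeV in a variant where $N_1$ is lighter than the
sphaleron freeze-out temperature. Recent non-supersymmetric
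studies~\cite{DH1,DH2} also rely on an $N_2$ with a mass of about
$10^{11}$~GeV. The known alternatives are resonant solutions with almost
degenerate RH neutrinos~\cite{AFS}, and non-supersymmetric compact spectra
with all masses above $10^9$~GeV~\cite{BFO,BFFNR}.

Much lower scales are possible if the $SO(10)$ relations are
dropped~\cite{HLNPS,RST,MPPST}. The $C\!P$ asymmetry can exceed the
Davidson-Ibarra bound when $N_2$ and $N_3$ give large and opposite
contributions to the light neutrino masses~\cite{HLNPS}. Raidal, Strumia and
Turzy\'nski~\cite{RST} found a supersymmetric texture that enforces this
cancellation. They studied a weakly coupled $N_1$ and large left-handed
mixing, and remarked that a more strongly coupled $N_1$ would allow the large
Yukawa coupling to lie in a single flavor.

In this paper we show that the mechanism of Refs.~\cite{HLNPS,RST} can be
realized with $SO(10)$-inspired masses and mixings, near the light neutrino
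texture used in Refs.~\cite{BFO,BFFNR}. The reheat temperature can then be up
to 500 times smaller than the limit of Ref.~\cite{DF}, and 50 times smaller
than in its light-$N_1$ variant. The new ingredients are the explicit
solution, a bound on the $C\!P$ asymmetry that singles out this texture, and
an analytic treatment of the washout. Our solutions have large entries in the
orthogonal seesaw matrix. They therefore lie in a region that
Refs.~\cite{DF,DH2} set aside as fine-tuned, and do not contradict the limits
found there.

Section 2 contains the framework and the construction. In Section 3 we
calculate the thermal asymmetry, and discuss lepton flavor violation (LFV) and
gravitinos. Section 4 treats inflaton decay, and Section 5 concludes. All
numbers are evaluated from the displayed formulas; no scan or numerical
integration is used.

\section{SUSY-seesaw with $SO(10)$-inspired mass relations}

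We add to the MSSM superpotential the terms
\begin{equation}
({\bf f}_\nu)_{\alpha j}\,\epsilon_{ab}\hat L^a_\alpha\hat H^b_u\hat N^c_j
+\tfrac12M_j\hat N^c_j\hat N^c_j\,,\qquad 0<M_1<M_2<M_3\,,
\end{equation}
in the basis where the charged lepton masses are diagonal. We take
$\tan\beta=10$, so that $v_u\simeq174$~GeV. Let $m_D=v_u{\bf f}_\nu$, and
denote its $j$th column by $\sqrt{M_j}\,w_j$. Up to an overall sign, the light
neutrino mass matrix is
\begin{equation}\label{seesaw}
m=m_DM^{-1}m_D^T=\sum_jw_jw_j^T\,,\qquad M={\rm diag}(M_1,M_2,M_3)\,.
\end{equation}
We write $m_D=VDU_R$, with $V$ and $U_R$ unitary, and
\begin{equation}
D={\rm diag}(d_1,d_2,d_3)={\rm diag}(R_1m_u,R_2m_c,R_3m_t)\,.
\end{equation}
We use the $SO(10)$-inspired conditions of Ref.~\cite{DF}: the $R_i$ lie
between 0.1 and 10, the angles in $V$ do not exceed the CKM angles, and
$(m_u,m_c,m_t)=(10^{-3},0.4,100)$~GeV at the leptogenesis scale. The running
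of $m$ below that scale is neglected.

Two exact relations will be needed. Define $\hat m=V^\dagger mV^*$. Since
$\hat m=D\,U_RM^{-1}U_R^T\,D$, and no entry of $U_RM^{-1}U_R^T$ exceeds
$1/M_1$ in modulus,
\begin{equation}\label{entries}
|\hat m_{kl}|\le d_kd_l/M_1\,.
\end{equation}
Equation~(\ref{seesaw}) also gives
$M^{-1}m_D^T=U_R^\dagger D^{-1}\hat mV^T$. Summing the squared moduli of the
entries on each side, we obtain the sum rule
\begin{equation}\label{sumrule}
\sum_j\frac{|w_j|^2}{M_j}=\sum_k\frac{(\hat m\hat m^\dagger)_{kk}}{d_k^2}
\equiv\frac{\bar m^2}{d_1^2}\,.
\end{equation}
For hierarchical $d_k$ one has $\bar m^2\simeq(\hat m\hat m^\dagger)_{11}$.
If $V=1$, $\bar m$ is the effective mass of $\beta$ decay.

By Eq.~(\ref{entries}), a heavy $N_1$ needs small $\hat m_{11}$ and
$\hat m_{12}$. We therefore start from
\begin{equation}\label{texture}
\hat m=\begin{pmatrix}0&0&c\\0&p^2&\hat m_{23}\\
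c&\hat m_{23}&\hat m_{33}\end{pmatrix}.
\end{equation}
This is the texture $A_1$ of Ref.~\cite{FGM}, imposed in the basis defined by
$V$ as in Refs.~\cite{BFO,BFFNR}. Call the columns of $V$ $a$, $b$ and $t$.
For arbitrary complex $q$ and $\lambda\ne0$, set
\begin{equation}\label{family}
\begin{gathered}
w_1=pb+qt\,,\qquad w_2=i\Big(\lambda t-\frac n{2\lambda}\Big)\,,\qquad
w_3=\lambda t+\frac n{2\lambda}\,,\\
n=ca+(\hat m_{23}-pq)\,b+\tfrac12(\hat m_{33}-q^2)\,t\,.
\end{gathered}
\end{equation}
Then $w_2w_2^T+w_3w_3^T=tn^T+nt^T$, which is the cancellation of
Ref.~\cite{RST}. Adding $w_1w_1^T$ gives $m=V\hat mV^T$ exactly, for any $q$,
$\lambda$ and $M_j$. We are interested in $\Lambda\equiv|\lambda|^2\gg m_3$
and $|q|\sim|p|$, where $m_3$ is the largest light neutrino mass.

We must check that Eq.~(\ref{family}) has the right Dirac masses and mixing.
With $M_r=M_2M_3/(M_2+M_3)$, completing the square in
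$\sum_jM_jw_jw_j^\dagger$ gives
\begin{equation}\label{square}
m_Dm_D^\dagger=\frac{M_r}\Lambda\,nn^\dagger+M_1w_1w_1^\dagger
+(M_2+M_3)\Lambda\,t't'^\dagger\,,\qquad
t'=t+\frac{M_3-M_2}{M_3+M_2}\,\frac n{2\lambda^2}\,.
\end{equation}
Orthonormalizing $t'$, $w_1$, $n$ in this order returns $t$, $b$, $a$, up to
phases and terms of order $m_3/\Lambda$. Label these vectors $3,2,1$. In this
basis the $(k,l)$ entry of Eq.~(\ref{square}) is of order $d^2_{\min(k,l)}$,
and the leading diagonal entries are
\begin{equation}\label{dirac}
d_1^2=\frac{M_r|c|^2}\Lambda\,,\qquad d_2^2=M_1|p|^2\,,\qquad
d_3^2=(M_2+M_3)\Lambda\,.
\end{equation}
The remaining rotations have angles of order $d_k^2/d_l^2$ with $k<l$. Thus
Eq.~(\ref{dirac}) gives the Dirac masses, and $V$ the left-handed mixing, up
to corrections of order $\max(m_3/\Lambda,d_1^2/d_2^2,d_2^2/d_3^2)$. This
parameter is below $10^{-3}$ at all our points. Note that $N_1$ is now the
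singlet of the \emph{second} generation.

Next we compare Eq.~(\ref{texture}) with the data. Write
$\hat m=\hat U\,{\rm diag}(m_ie^{i\phi_i})\,\hat U^T$, where
$\hat U=V^\dagger U$ and $U$ is the lepton mixing matrix. The first column of
Eq.~(\ref{texture}) is equivalent to
$m_ie^{i\phi_i}\hat U_{1i}=c\,\hat U_{3i}^*$. This fixes the $\phi_i$, and
with $\rho_i=|\hat U_{3i}/\hat U_{1i}|$ it gives
\begin{equation}\label{masses}
m_i=|c|\rho_i\,,\qquad |p|^2=\frac{m_1m_2m_3}{|c|^2}\,,\qquad
r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}
=\frac{\rho_2^2-\rho_1^2}{\rho_3^2-\rho_1^2}\,,
\end{equation}
where the second relation is the determinant of Eq.~(\ref{texture}). Only the
last relation is a constraint. For CKM-like $V$ we have $|\hat U_{13}|<0.35$
and $|\hat U_{33}|>0.55$, so $m_3>|c|$. As
$\sum_im_i^2|\hat U_{1i}|^2=|c|^2$, another mass lies below $|c|$, and the
ordering must be normal.

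We use the global fit quoted in Ref.~\cite{DH2}: $\theta_{12}=33.76^\circ$,
$\theta_{13}=8.62^\circ$, $\theta_{23}=43.29^\circ$,
$\Delta m^2_{31}=(50.11\meV)^2$ and $r=0.030$, with
$176^\circ<\delta<238^\circ$ at $1\sigma$. For $V=1$,
\begin{equation}
\rho_i^2=(0.227-0.102\cos\delta,\ \ 1.089+0.229\cos\delta,\ \ 23.06)\,,
\end{equation}
and $r$ is reproduced for $\delta=237^\circ$. For CKM mixing we take
$\delta=180^\circ$ and
$V^\dagger=V_{\rm CKM}\,{\rm diag}(1,e^{i\psi},ie^{i\psi})$. The diagonal
matrix only fixes the phases of the rows of $U$, which oscillations do not
measure. Omitting $V_{ub}$ and $V_{td}$,
\begin{equation}
\begin{split}
|\hat U_{1i}|^2&=(0.6465,\ 0.3088,\ 0.0446)
+(-0.1150,\ 0.1595,\ -0.0445)\cos\psi\,,\\
|\hat U_{3i}|^2&=(0.222,\ 0.260,\ 0.518)\,.
\end{split}
\end{equation}
This gives $r=0.013$ at $\psi=60^\circ$ and $r=0.044$ at $\psi=90^\circ$. The
omitted entries change these values by less than 20\%, so by continuity a
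solution exists for the full CKM matrix. It lies at $\cos\psi\simeq0.18$. In
meV, the two solutions are
\begin{equation}\label{fits}
\begin{array}{llll}
V=1: & m_i=(5.6,\ 10.3,\ 50.4)\,, & |c|=10.5\,, & |p|^2=26.3\,,\\[2pt]
\text{CKM}: & m_i\simeq(8.0,\ 11.8,\ 50.8)\,, & |c|\simeq13.5\,, &
|p|^2\simeq26.5\,,
\end{array}
\end{equation}
where the second line holds to a few percent. In the first case $m_{ee}=0$.
In the second, $|m_{ee}|\simeq|V_{cd}\,p|^2=1.3$~meV, with corrections from
$V_{td}$ of at most $0.4$~meV.

Finally, we specify the tuning involved. The contributions of $N_2$ and $N_3$
to $m$ cancel to one part in $\Lambda/m_3\sim10^3$--$10^5$. In the basis where
$m_D$ is diagonal, this amounts to assuming that the 33 and 23 entries of the
Majorana matrix $M'=D\hat m^{-1}D$ are far below their generic size. No
further adjustment is needed. Relative changes of size $\xi$ in the entries of
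$M'$ and $D$ change each entry of $\hat m^{-1}$ by a relative amount
$O(\xi)$, and hence change $\hat m$ by $O(\xi m_3^2/m_1)$, independently of
$\Lambda$. SUSY loops only renormalize wave functions, and so preserve the
cancellation~\cite{RST}. We assume universal soft terms, whose running can be
absorbed in the same wave functions~\cite{AGLR}.

\section{Thermal leptogenesis}

Let $u=w_1/|w_1|$ and $x_j=M_j^2/M_1^2$. The flavored $C\!P$ asymmetries of
$N_1$ and its superpartner~\cite{CRV} can be written as
\begin{equation}\label{cp}
\ve_{1\alpha}=\frac{M_1}{8\pi v_u^2}\sum_{j=2,3}\Big\{
G_j\,{\rm Im}\big[u_\alpha^*w_{j\alpha}\,u^\dagger w_j\big]
+J_j\,{\rm Im}\big[u_\alpha^*w_{j\alpha}\,w_j^\dagger u\big]\Big\}\,,
\end{equation}
where $J_j=2\sqrt{x_j}/(x_j-1)$, $G_j=G(x_j)$, and
\begin{equation}\label{G}
G(x)=\frac{2x}{x-1}+x\ln\frac{1+x}x
=3+\sum_{k\ge1}\Big(2+\frac{(-1)^k}{k+1}\Big)x^{-k}\,.
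\end{equation}
The coefficients are positive, so both $G(x)$ and $\sqrt x\,[G(x)-3]$ decrease
with $x$.

We first bound $\ve_1=\sum_\alpha\ve_{1\alpha}$ without assuming any texture.
Put $X_j={\rm Im}[(u^\dagger w_j)^2]$. The $J_j$ terms drop out of the flavor
sum, leaving
\begin{equation}
\ve_1=\frac{M_1}{8\pi v_u^2}\big[G_3(X_2+X_3)+(G_2-G_3)X_2\big]\,.
\end{equation}
Since $X_1=0$, Eq.~(\ref{seesaw}) gives
$|X_2+X_3|=|{\rm Im}(u^\dagger mu^*)|\le m_3$. Using $|X_j|\le|w_j|^2$ and the
sum rule~(\ref{sumrule}),
\begin{equation}
\frac{|X_2|}{M_r}\le\frac{|X_2|}{M_2}+\frac{|X_3|+m_3}{M_3}
\le\frac{\bar m^2}{d_1^2}+\frac{m_3}{M_3}\,.
\end{equation}
Because $M_r<M_3$, it follows that
\begin{equation}\label{bound}
|\ve_1|\le\frac{M_1}{8\pi v_u^2}\left[G_2\,m_3
+(G_2-G_3)\,\frac{M_r\bar m^2}{d_1^2}\right].
\end{equation}
This holds to all orders in $M_1/M_{2,3}$. The first term is essentially the
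Davidson-Ibarra bound. The second limits the enhancement in terms of the
\emph{smallest} Dirac mass, and so complements the leading-order bound of
Ref.~\cite{RST}, which involves the largest Yukawa coupling.

For $M_2\ge3M_1$ we have $G_2<3.2$ and $(G_2-G_3)M_r<(G_2-3)M_2<0.6\,M_1$.
Suppose also that $M_1\le10^{10}$~GeV and $m_3\le0.06$~eV, so that the first
term of Eq.~(\ref{bound}) is below $2.6\times10^{-6}$. An asymmetry
$|\ve_1|\ge10^{-5}$, the size needed for an efficiency of order $10^{-2}$,
then requires
\begin{equation}\label{necessary}
M_1>3\GeV\,\frac{d_1}{\bar m}
=3\times10^8\GeV\;R_1\,\frac{10\meV}{\bar m}\,,\qquad
\frac{|\hat m_{1l}|}{\bar m}<\frac{d_l}{3\GeV}\,,
\end{equation}
where we used Eq.~(\ref{entries}). For $l=1,2$ the last bound is about
$3\times10^{-4}R_1$ and $0.13R_2$. For $R_2\lesssim1$, such an asymmetry is
therefore possible only near the texture~(\ref{texture}).

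We now evaluate Eq.~(\ref{cp}) for the family~(\ref{family}). Define $P$,
$\vartheta$ and $\zeta_\alpha$ by
\begin{equation}
P=\frac{|q|^2}{|p|^2+|q|^2}\,,\qquad
\lambda^2(u^\dagger t)^2=\Lambda Pe^{-i\vartheta}\,,\qquad
\zeta_\alpha=\frac{u_\alpha^*t_\alpha}{u^\dagger t}=|t_\alpha|^2+y_\alpha\,,
\end{equation}
where $y_\alpha=(p/q)^*b_\alpha^*t_\alpha$ and $\sum_\alpha\zeta_\alpha=1$.
The terms proportional to $\Lambda$ are
\begin{equation}\label{cpfamily}
\begin{gathered}
\ve_{1\alpha}=\ve_0\big[\sin\vartheta\,{\rm Re}\,\zeta_\alpha
+(B-\cos\vartheta)\,{\rm Im}\,\zeta_\alpha\big]\,,\\
\ve_0=\frac{d_3^2}{8\pi v_u^2}\,\frac{M_1(G_2-G_3)}{M_2+M_3}\,P\,,\qquad
B=\frac{J_2+J_3}{G_2-G_3}\,,
\end{gathered}
\end{equation}
and the remainder is of the Davidson-Ibarra size. The total is
$\ve_0\sin\vartheta$, whose leading order in $M_1/M_{2,3}$ agrees with
Ref.~\cite{RST}. The phase $\vartheta$ is free, since $m$ does not depend on
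$\lambda$. By Eq.~(\ref{sumrule}), $M_r\bar m^2/d_1^2\simeq\Lambda$. Hence
Eq.~(\ref{bound}) is saturated for $\vartheta=\pi/2$ in the limit
$m_3\ll|q|^2\ll\Lambda$.

Leptogenesis takes place in the three-flavor regime. With $z=M_1/T$, and
$\cK_n$ the modified Bessel functions, the Boltzmann equations
are~\cite{BDP,DF}
\begin{equation}\label{BE}
\frac{dN}{dz}=-{\cal D}\,(N-N^{\rm eq})\,,\qquad
\frac{dN_{\Delta_\alpha}}{dz}=\ve_{1\alpha}{\cal D}\,(N-N^{\rm eq})
-W_\alpha N_{\Delta_\alpha}\,.
\end{equation}
Here $N^{\rm eq}=z^2\cK_2(z)/2$ and
${\cal D}=z\,[\cK_1(z)/\cK_2(z)]\sum_\alpha K_{1\alpha}$. The decay parameters
are $K_{j\alpha}=|w_{j\alpha}|^2/m_\star$, where $m_\star=0.78$~meV includes
all SUSY decay channels. The final asymmetry is
$\eta_B=0.89\times10^{-2}\sum_\alpha N_{\Delta_\alpha}$~\cite{DF}, and the
measured value is $6.1\times10^{-10}$.

Inverse decays into $N_j$ contribute $\frac14K_{j\alpha}I(zM_j/M_1)$ to
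$\int_z^\infty W_\alpha\,dz'$, where
\begin{equation}
I(z)=\int_z^\infty y^3\cK_1(y)\,dy
=z^3\cK_2+z^2\cK_1+3z\cK_0+3\int_z^\infty\cK_0\,dy\,.
\end{equation}

Off-shell $\Delta L=2$ scattering is usually negligible at these temperatures.
Here it is not, because $N_2$ and $N_3$ exchange cancel only at zero momentum.
It acts on the flavor $t\simeq\tau$, with the form factor
\begin{equation}
F(s)=\sum_{j=2,3}\frac{(t^\dagger w_j)^2}{1-s/M_j^2}\,,\qquad
|F(s)|\simeq A|s|\,,\qquad A=\Lambda\big(M_2^{-2}-M_3^{-2}\big)\,.
\end{equation}
Consider incoming superfields $\hat L^a,\hat L^b,\hat H_u^c,\hat H_u^d$,
labeled $1,\dots,4$, and let $s_{ij}=(p_i+p_j)^2$. There are six component
amplitudes, one for each choice of two fermions $i,j$. Each equals a spinor
product of modulus $|s_{ij}|^{1/2}$ times
$[\epsilon_{ac}\epsilon_{bd}F(s_{13})+\epsilon_{ad}\epsilon_{bc}F(s_{14})]/v_u^2$.
Since $\sum_{i<j}|s_{ij}|=4s$, the sum over components and isospin is
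\begin{equation}
\sum|{\cal M}|^2=\frac{16A^2s}{v_u^4}\,
\big(s_{13}^2+s_{14}^2+s_{13}s_{14}\big)\,.
\end{equation}
The bracket has angular average $5s^2/6$ in each of the reactions
$LH\to\bar L\bar H$, $LL\to\bar H\bar H$ and $HH\to\bar L\bar L$. The last two
carry symmetry factors of $1/4$. The total reduced cross section is then
$\hat\sigma=20A^2s^3/(8\pi v_u^4)$, and the reaction density is
\begin{equation}
\gamma=\frac T{64\pi^4}\int_0^\infty ds\,\sqrt s\;\hat\sigma\,
\cK_1\Big(\frac{\sqrt s}T\Big)=\frac{1440\,A^2T^{10}}{\pi^5v_u^4}\,.
\end{equation}
With the Maxwell-Boltzmann statistics used in Eq.~(\ref{BE}), a chemical
potential $\mu_L$ corresponds to a lepton plus slepton asymmetry
$8T^2\mu_L/\pi^2$. This is depleted by $4\gamma\mu_L/T$ per unit time, so the
washout rate is $720A^2T^7/(\pi^3v_u^4)$. Dividing by $Hz$, with
$H=25.1\,T^2/M_{\rm Pl}$, and integrating gives
\begin{equation}\label{offshell}
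\Omega(z)\equiv\int_z^\infty W^{\Delta L=2}dz'
=\frac{0.246}{z^5}\left(\frac{AM_1^2}{\rm eV}\right)^2\frac{M_1}{10^8\GeV}\,.
\end{equation}
As a check, the same counting in the Standard Model with constant $F$ gives the
rate $3|F|^2T^3/(4\pi^3v^4)$, with $v=174$~GeV. This corresponds to
$W=0.19\,z^{-2}(M_1/10^{10}\GeV)(|F|/{\rm eV})^2$, in agreement with
Ref.~\cite{BDP}.

The integral for $\gamma$ has $\langle s\rangle=80T^2$. Higher powers of $s$ in
$F$ are thus suppressed by $\langle s\rangle/M_2^2\lesssim0.1$ for $M_2=4M_1$
and $z\ge7$, the only range where we use Eq.~(\ref{offshell}). Heavy neutrino
exchange also converts $\tau$ into $\mu$ flavor, at a relative rate of order
$|t_\mu|^2M_2^2/\langle s\rangle\lesssim0.1$. To allow for these estimated
corrections, we multiply $\Omega$ by $3/2$ below.

\subsection{Results}

We assume instantaneous reheating, with no RH (s)neutrinos and no asymmetry at
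$T=\TR$, and choose
\begin{equation}\label{point}
M_1:M_2:M_3=1:4:16\,,\quad R_3=1\,,\quad K_{1\tau}=34\,,\quad
\vartheta=\frac\pi2\,,\quad\TR=\frac{M_1}6\,.
\end{equation}
Equation~(\ref{dirac}) then gives $\Lambda=d_3^2/(20M_1)$, $d_1=8M_1|c|/d_3$
and $d_2=\sqrt{M_1}\,|p|$. Also $G_2-G_3=0.0974$, $B=6.76$ and
$\ve_0=6.40\times10^{-5}P$.

For $V=1$ we have $P=0.50$, and the whole asymmetry is in the $\tau$ flavor.
For CKM mixing, $|w_{1\tau}|\le|q|+0.042|p|$ implies $P>0.47$. In this case we
choose $\arg q$ so that ${\rm Re}\,y_\mu+B\,{\rm Im}\,y_\mu=0$. This leaves
the sign of $q$ free, and we fix it so that
${\rm Re}\,y_e+B\,{\rm Im}\,y_e\ge0$. The latter combination is at most
$\sqrt{1+B^2}\,|V_{cd}V_{td}\,p/q|\simeq0.014$, while
$|t_e|^2+|t_\mu|^2<0.002$. For both mixing matrices, therefore,
\begin{equation}\label{epsvalues}
\ve_{1e}\ge0\,,\qquad\ve_{1\mu}\ge0\,,\qquad\ve_{1\tau}>2.95\times10^{-5}\,.
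\end{equation}
The remainder omitted in Eq.~(\ref{cpfamily}) is of relative size $10^{-3}$ at
$M_1=1.2\times10^8$~GeV, and grows to a few percent at $6\times10^9$~GeV.

The usual fits for the efficiency factor include neither so low a reheat
temperature nor Eq.~(\ref{offshell}), so we bound the solution of
Eq.~(\ref{BE}) directly. Let
$E_\alpha(z)=\exp(-\int_z^\infty W_\alpha\,dz')$, which increases with $z$.
Integrating by parts, with $N(6)=N(\infty)=0$, we find
$N_{\Delta_\alpha}(\infty)=\ve_{1\alpha}\kappa_\alpha$, where
\begin{equation}
\kappa_\alpha=-\int_6^\infty\frac{dN}{dz}\,E_\alpha\,dz
=\int_6^\infty N\,\frac{dE_\alpha}{dz}\,dz\ \ge\ 0\,.
\end{equation}
By Eq.~(\ref{epsvalues}), dropping the $e$ and $\mu$ flavors can only lower
$\eta_B$. Since $N^{\rm eq}$ decreases, the first of Eqs.~(\ref{BE}) implies
\begin{equation}
N(z)\ge N^{\rm eq}(z)\Big[1-\exp\Big(-\int_6^z{\cal D}\,dz'\Big)\Big]\,.
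\end{equation}
For $z\ge6.1$ the exponential is below $e^{-16}$, and we drop it. Inverse
decays into $N_1$ alone ensure that $E_\tau(6.1)<0.21\,E_\tau(7)$, because
$I(6.1)=0.411$ and $I(7)=0.223$. A lower Riemann sum on any grid
$7=z_1<z_2<\dots<z_n$ now gives
\begin{equation}\label{riemann}
\kappa_\tau\ge0.79\,N^{\rm eq}(z_1)E_\tau(z_1)
+\sum_{k=2}^nN^{\rm eq}(z_k)\big[E_\tau(z_k)-E_\tau(z_{k-1})\big]\,.
\end{equation}
On the grid of Table~\ref{tab:grid}, every $E_\tau(z_k)$ has a positive net
coefficient in this sum. Overestimating the washout therefore preserves the
inequality. We use
\begin{equation}\label{E}
-\ln E_\tau(z)=8.5\,I(z)+\frac{1.2\times10^8\GeV}{M_1}
\left[\frac{2.64\times10^4}{z^5}+1.34\times10^6\,I(4z)\right].
\end{equation}
The terms in brackets are $3\Omega/2$ and the inverse decays into $N_2$,
evaluated at $M_1=1.2\times10^8$~GeV, where $\Lambda=4.17$~keV and
$AM_1^2=244$~eV. The second term is only $0.005$ at $z=7$. The strong coupling
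of $N_1$ delays leptogenesis until $N_2$ has all but disappeared, which is why
the mild ratio $M_2/M_1=4$ is allowed. Inverse decays into $N_3$, and the
asymmetries produced by $N_{2,3}$, are negligible.

\begin{table}[t]
\centering
\begin{tabular}{l|cccccccc}
\hline
$z$ & 7 & 7.5 & 8 & 8.5 & 9 & 9.5 & 10 & 11\\
\hline
$10^3N^{\rm eq}$ & 13.59 & 9.00 & 5.93 & 3.89 & 2.54 & 1.66 & 1.08 & 0.45\\
$10^2I$ & 22.26 & 15.62 & 10.88 & 7.52 & 5.16 & 3.53 & 2.40 & 1.09\\
$E_\tau$ (i) & 0.031 & 0.087 & 0.177 & 0.291 & 0.412 & 0.527 & 0.626 & 0.774\\
$E_\tau$ (ii) & 0.129 & 0.237 & 0.366 & 0.497 & 0.617 & 0.716 & 0.794 & 0.897\\
\hline
\end{tabular}
\caption{Input to Eq.~(\ref{riemann}) for (i) $M_1=1.2\times10^8$~GeV and
(ii) $M_1=1.2\times10^9$~GeV.}
\label{tab:grid}
\end{table}

The two cases of Table~\ref{tab:grid} give $\kappa_\tau>2.45\times10^{-3}$ and
$\kappa_\tau>4.2\times10^{-3}$, and the bound improves as $M_1$ grows.
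Combining this with Eq.~(\ref{epsvalues}), we arrive at our main result:
\begin{equation}\label{main}
\eta_B>6.4\times10^{-10}\quad\text{for}\quad
\TR=\frac{d_2^2}{6|p|^2}\simeq10^9\GeV\times R_2^2\,,\qquad
0.14\lesssim R_2\lesssim1\,.
\end{equation}
Moving $\vartheta$ away from $\pi/2$ brings $\eta_B$ continuously down to the
measured value. Three points are listed in Table~\ref{tab:points}. Small $R_2$
is an advantage here, whereas the $N_2$ solutions of Ref.~\cite{BMM} need
$R_2>3$. All our points have $M_1\bar m/d_1=12.5$~GeV, about four times the
minimum allowed by Eq.~(\ref{necessary}).

\begin{table}[t]
\centering
\begin{tabular}{c|ccc|c|c}
\hline
$M_1$ (GeV) & $R_1$ & $R_2$ & $R_3$ & $\TR$ (GeV) &
$\eta_B$ at $\vartheta=\pi/2$\\
\hline
$1.2\times10^8$ & 0.10 (0.13) & 0.14 & 1 & $2\times10^7$ &
$>6.4\times10^{-10}$\\
$1.2\times10^9$ & 1.0 (1.3) & 0.44 & 1 & $2\times10^8$ & $>1.0\times10^{-9}$\\
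$6\times10^9$ & 5.0 (6.5) & 1.0 & 1 & $1\times10^9$ & $>1.0\times10^{-9}$\\
\hline
\end{tabular}
\caption{Points with successful thermal leptogenesis for $V=1$. Values in
parentheses are for CKM mixing.}
\label{tab:points}
\end{table}

These inequalities refer to Eq.~(\ref{BE}) with the washout~(\ref{E}). Like
Refs.~\cite{BMM,DF}, we omit spectator processes, quantum statistics and
thermal corrections. Reference~\cite{BMM} assigns an uncertainty of 50\% to
such effects; the SUSY spectators are discussed in Ref.~\cite{FGNR}. The lowest
reheat temperature in Table~\ref{tab:points} should accordingly be regarded as
uncertain by a factor of a few. We have not optimized the
choice~(\ref{point}), and do not claim that it gives the absolute minimum.

The small value of $M_3$ also affects LFV. For universal soft terms at
$M_{\rm GUT}=2\times10^{16}$~GeV, the leading-logarithm slepton
mixing~\cite{LFV} is dominated by $N_2$ and $N_3$:
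\begin{equation}
\big|(m^2_{\tilde L})_{\alpha\beta}\big|\simeq
\frac{3m_0^2+A_0^2}{8\pi^2}\,\frac{d_3^2}{v_u^2}\,|t_\alpha t_\beta|\,\ell\,,
\qquad
\ell=\sum_{j=2,3}\frac{M_j}{M_2+M_3}\ln\frac{M_{\rm GUT}}{M_j}\,.
\end{equation}
The points of Table~\ref{tab:points} have $\ell=16.4$, $14.1$ and $12.5$. The
spectrum of Ref.~\cite{BMM}, with
$M_3\simeq m_t^2/(6m_1)\simeq3\times10^{14}$~GeV, has $\ell\simeq4$. For the
same $V$ and soft masses, our LFV rates are thus about ten times larger. With
CKM mixing and a common sparticle mass $m_S$, the usual order-of-magnitude
estimate is
\begin{equation}
{\rm BR}(\mu\to e\gamma)\sim
\frac{\alpha^3|(m^2_{\tilde L})_{e\mu}|^2\tan^2\beta}{G_F^2m_S^8}
\sim10^{-15}\left(\frac{\rm TeV}{m_S}\right)^4 ,
\end{equation}
which for TeV sparticles is below the MEG~II limit of
$1.5\times10^{-13}$~\cite{MEG}.

\subsection{Reheat temperature and the gravitino problem}

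A gravitino much heavier than the gauginos has the yield
$Y_{3/2}\simeq2.3\times10^{-14}\,(\TR/10^8\GeV)$~\cite{KKMY}. Its decays add
\begin{equation}
\Delta\Omega_\chi h^2\simeq6\times10^{-3}
\left(\frac{m_\chi}{\rm TeV}\right)\left(\frac{\TR}{10^8\GeV}\right)
\end{equation}
to the neutralino density. For a 1~TeV neutralino and $\TR=10^{10}$~GeV, this
is five times the observed dark matter density. At the first two points of
Table~\ref{tab:points} it is about 1\% and 10\% of that density.

According to the BBN limits of Ref.~\cite{KKMY}, as applied in
Ref.~\cite{BMM}, $\TR=10^7$--$10^8$~GeV is acceptable for a gravitino mass of
about 10~TeV. This is the range for which Ref.~\cite{BMM} invoked preheating,
and we reach it with thermal production alone. A lighter unstable gravitino
requires $\TR\lesssim10^6$~GeV, which our thermal solutions do not attain.

\section{Non-thermal leptogenesis from inflaton decay}

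Lower temperatures are possible if an inflaton of mass $m_{\rm inf}>2M_1$
decays into $N_1$ pairs with branching ratio ${\rm Br}$. For $\TR\ll M_1$ the
asymmetry is~\cite{AHKY,BMM}
\begin{equation}\label{inflaton}
\eta_B\simeq3.5\,\ve_1\,{\rm Br}\,\frac{\TR}{m_{\rm inf}}\,.
\end{equation}
Any asymmetry obeying the Davidson-Ibarra bound then needs
$\TR\gtrsim2\times10^6$~GeV, whatever the inflaton mass. Inflaton decay with
quark-like Dirac masses and a strongly hierarchical RH spectrum was studied in
Ref.~\cite{Senoguz}.

\subsection{Results}

The points of Section 3 have $\ve_1\simeq3\times10^{-5}$, independently of
$M_1$. Equation~(\ref{inflaton}) reproduces the measured asymmetry for
\begin{equation}
\TR\simeq6\times10^{-6}\,\frac{m_{\rm inf}}{\rm Br}\,.
\end{equation}
For $m_{\rm inf}=3M_1$ and ${\rm Br}=1$, the three points of
Table~\ref{tab:points} give $\TR\simeq2\times10^3$, $2\times10^4$ and
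$10^5$~GeV. Decays into on-shell $N_2$ and $N_3$ are kinematically closed.
Since $M_1/\TR\simeq6\times10^4$, the $N_1$ decay promptly, and both inverse
decays and the washout~(\ref{offshell}) are negligible.

These temperatures are two to four orders of magnitude below the non-thermal
result of Ref.~\cite{BMM}, and satisfy the stronger BBN limit quoted above.
They do require a light inflaton: $\TR<10^6$~GeV holds for
$m_{\rm inf}\lesssim10^{11}$~GeV.

\section{Conclusions}

We have shown that $SO(10)$-inspired mass relations allow supersymmetric
thermal leptogenesis at $\TR\simeq10^9R_2^2$~GeV, down to about
$2\times10^7$~GeV, with no mass degeneracy and no initial RH neutrino
population. Neutralino dark matter is then viable with a gravitino of about
10~TeV. The same spectrum works at $10^3$--$10^5$~GeV if $N_1$ is produced by
the decay of a light inflaton.

The price is a Majorana mass matrix with two unusually small entries. Their
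smallness is radiatively stable, but we have not derived it from a complete
$SO(10)$ model. The bound~(\ref{bound}) shows that the associated light
neutrino texture is needed for an asymmetry of this size. It implies normal
ordering, and our two examples have $m_1\simeq6$--$8$~meV and
$|m_{ee}|\lesssim2$~meV. Inverted ordering, or neutrinoless double beta decay
with $|m_{ee}|\gtrsim10$~meV, would rule the scenario out.

\end{document}
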